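\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof]{\noindent{\bf #1:~~}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\cbe}{competitive bundling equilibrium}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Short Proofs of the Guarantees for\\ Competitive Bundling Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider markets in which a seller packs $m$ indivisible goods into bundles, and must price them so that all are sold and each of $n$ consumers gets what he demands. Let $\mu=\min\{n,m\}$. Dobzinski, Feldman, Talgam-Cohen and Weinstein proved that when the goods are identical, some equilibrium of this kind is an $O(\log\mu)$-approximation to the optimal welfare, and that this bound is tight. Their argument rests on the existence theorem for combinatorial Walrasian equilibrium. We give a proof from first principles, consisting of an auction with a single rule and a counting argument.

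Adding one lemma, we also obtain short proofs of stronger forms of two more of their theorems. For general valuations the approximation ratio drops from $\tilde O(\sqrt\mu)$ to $O(\log^2\mu)$, and the logarithmic revenue guarantee extends from two classes of matroid rank valuations to all gross substitutes valuations.
\end{abstract}

\section{Introduction}

When goods are indivisible, there may be no item prices at which supply meets demand. The setting for this difficulty is a combinatorial market, with a set $M$ of $m\ge1$ goods and $n\ge1$ consumers. Consumer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. The welfare of an allocation $(S_1,\dots,S_n)$ is $\sum_i v_i(S_i)$, and $\opt$ denotes its maximum.

A seller who is allowed to bundle can always clear the market, by selling everything as one lot, but this may waste most of the welfare. \citet{DFTW} showed that a better choice of bundles limits the waste. \emph{The purpose of this paper is to give short, self-contained proofs of their guarantees.}

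\subsection*{Equilibrium Concept and Related Work}

For a set $T$ of disjoint priced bundles, write $v_i(T)$ for the value of their union and $p(T)$ for their total price. The \emph{profit} of consumer $i$ from $T$ is $v_i(T)-p(T)$. A \emph{\cbe{}} is a partition $\cB$ of $M$, a price $p_B\ge0$ for each $B\in\cB$, and an allocation of bundles to consumers, with two properties:
\begin{enumerate}
\item \textbf{Profit Maximization:} No consumer has a higher profit from any $T\subseteq\cB$ than from the bundles he receives.
\item \textbf{Market Clearance:} Every bundle goes to some consumer.
\end{enumerate}
Its \emph{revenue} is $p(\cB)$. Profits in equilibrium are non-negative, so the welfare is at least the revenue. When all bundles are singletons this is the usual competitive equilibrium.

\citet{FGL} study the notion without market clearance, which they call combinatorial Walrasian equilibrium. They construct it by an ascending auction that merges the bundles a consumer demands, with a separate procedure for resolving conflicts over a single bundle. \citet{FL} add market clearance for superadditive and certain budget-additive valuations.

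The closest work is that of \citet{DFTW}, and we know of no later proof of their results. Their upper bound for identical goods has four parts: a version of the theorem of Feldman et al., quoted without proof (their Theorem 3.1), a lemma on ``high-demand'' bundlings (Lemma 3.5), a lemma that sorts consumers into bins by value (Lemma 3.6), and a construction applied to the best bin (Theorem 4.1).

Several ideas below come from earlier work. Merging demanded bundles, and adding a flat surcharge to every bundle, are due to Feldman et al. From Dobzinski et al.\ we take the equal-sized bundles, the observation that a bundle with enough takers cannot stay unsold, and, up to a small change, the lower-bound instance. Bidding in increments of $\epsilon$ to reach an approximate equilibrium is classical \citep{KC82,DGS86,Ber88}. So is passing to the limit, which Dobzinski et al.\ also do in their Lemma 3.3. Bounding welfare by a harmonic sum is standard in envy-free pricing \citep{GHK05}.

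\subsection*{Our Results}

Throughout, $\mu=\min\{n,m\}$ and $H_\mu=1+\frac12+\dots+\frac1\mu$.

\subsubsection*{Welfare Maximization}

A market is \emph{multi-unit} if each $v_i(S)$ depends only on $|S|$. Our main contribution is a simpler proof of the tight bound of Dobzinski et al.\ for these markets (Section~\ref{sec:multi}):

\vspace{0.1in}\noindent\textbf{Theorem: }Every multi-unit market has a \cbe{} whose revenue, and hence welfare, is at least $\opt/(2H_\mu)$. Conversely, for all $n$ and $m$ there is a multi-unit market, with one subadditive consumer and all others unit-demand, in which no \cbe{} has welfare above $2\opt/H_\mu$.

\vspace{0.1in}\noindent There are two simplifications. First, we let a bidder always take the bundles he demands, paying $\epsilon$ more than their price. There are then no conflicts to resolve, and a three-paragraph argument replaces the quoted theorem. Second, we read the number of bundles and their price directly from the sorted values of an optimal allocation, so no bins are needed. The proof uses no outside result other than the Bolzano--Weierstrass theorem.

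Dobzinski et al.\ leave open whether their $\tilde O(\sqrt\mu)$ bound for heterogeneous goods can be improved. Running the same auction repeatedly shows that it can (Section~\ref{sec:general}):

\vspace{0.1in}\noindent\textbf{Theorem: }Every combinatorial market has a \cbe{} whose revenue, and hence welfare, is an $O(\log^2\mu)$-approximation to $\opt$.

\vspace{0.1in}\noindent We do not know whether $O(\log\mu)$ is attainable in this generality.

\subsubsection*{Revenue Maximization}

Dobzinski et al.\ prove a logarithmic revenue guarantee for two classes of weighted matroid rank valuations, with a separate case analysis for each, and ask whether it holds for all gross substitutes valuations. It does, and the proof makes no use of matroids (Section~\ref{sec:revenue}):

\vspace{0.1in}\noindent\textbf{Theorem: }Every market with a competitive equilibrium, and in particular every gross substitutes market, has a \cbe{} with revenue at least $\opt/(1+6H_\mu)$.

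\vspace{0.1in}\noindent These three theorems are existence statements, as are the theorems they reprove. We do not revisit the polynomial-time algorithms of Dobzinski et al., or their results on two consumers, budget-additive valuations, non-linear prices and lotteries.

\subsection*{Organization}

Section~\ref{sec:prep} analyzes the auction and Section~\ref{sec:multi} applies it to multi-unit markets. These two sections contain the entire proof of the main theorem. Sections~\ref{sec:general} and~\ref{sec:revenue} treat general markets and revenue.

\section{Preparations: An Auction with One Rule}
\label{sec:prep}

\begin{definition}
An \emph{outcome} is a family $\cB$ of disjoint non-empty bundles with non-negative prices, together with a partial matching between consumers and bundles. Matched bundles are \emph{sold}, matched consumers are \emph{winners}, and the other consumers are \emph{losers}. A consumer is \emph{$\epsilon$-content} if his profit from what he holds ($0$ for a loser) is at least $\max_{T\subseteq\cB}\{v_i(T)-p(T)\}-\epsilon$, and \emph{content} if he is $0$-content. An outcome is \emph{stable} if all its winners are content.
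\end{definition}

An outcome in which all of $M$ is sold and everyone is content is a \cbe{}. Conversely, we may view any \cbe{} as such an outcome: merging each consumer's bundles and adding up their prices only removes options.

\begin{lemma}
\label{lem:auction}
Let the $v_i$ be arbitrary real-valued set functions with $v_i(\emptyset)=0$. Every stable outcome can be turned, by merging, repricing and reassigning its bundles, into an outcome of at least the same total price in which:
\begin{enumerate}
\item\label{it:content} Every consumer is content.
\item\label{it:unsold} Every unsold bundle $B$ was an unsold bundle initially, has its initial price $p_B$, and satisfies $v_i(B)<p_B$ for every loser $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1]$ and apply the following rule for as long as possible.
\begin{quote}
If the profit of some loser $i$ is maximized by a non-empty set $T$ of bundles, merge $T$ into one bundle and give it to $i$ at price $p(T)+\epsilon$. The former holders of bundles in $T$ become losers.
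\end{quote}
A consumer is $\epsilon$-content when he receives a bundle. He stays so while he holds it, because its price is fixed and his alternatives can only disappear or become more expensive. The same applies to the initial winners, so all winners are always $\epsilon$-content. Also, the rule creates only sold bundles, so an unsold bundle has never been touched.

It follows that every bundle either has its initial price or costs at most its holder's value plus $1$. Prices are thus bounded independently of $\epsilon$. Each step raises the total price by $\epsilon$, so the process stops. At that point the empty set is the unique profit maximizer of every loser. Hence everyone is $\epsilon$-content and property (\ref{it:unsold}) holds.

There are finitely many families of bundles and matchings. So along some sequence $\epsilon\to0$, the final bundles and matching are constant and the prices converge. In the limit everyone is content and the total price is at least the initial one. Property (\ref{it:unsold}) persists, since the prices of unsold bundles are constant along the sequence.
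\end{proof}

\section{Welfare Maximization in Multi-Unit Markets}
\label{sec:multi}

We prove the upper bound in Section~\ref{sub:upper} and the matching lower bound in Section~\ref{sub:lower}.

\subsection{A Logarithmic Approximation}
\label{sub:upper}

\begin{theorem}
\label{thm:upper}
Every multi-unit market has a \cbe{} with revenue at least $\opt/(2H_\mu)$.
\end{theorem}

\begin{proof}
Take an optimal allocation $(O_1,\dots,O_n)$, numbered so that the values $a_i=v_i(O_i)$ are non-increasing. At most $\mu$ of them are non-zero. Choose $k\in\{1,\dots,\lceil\mu/2\rceil\}$ to maximize $k\,a_{2k-1}$. Then
\[
\opt\;\le\;\sum_{j=1}^{\lceil\mu/2\rceil}2a_{2j-1}\;\le\;\sum_{j=1}^{\lceil\mu/2\rceil}\frac{2k\,a_{2k-1}}{j}\;\le\;2H_\mu\cdot k\,a_{2k-1}.
\]
Split $M$ into $k$ bundles of at least $\lfloor m/k\rfloor$ units each, and price each at $a_{2k-1}$. With nothing sold this is a stable outcome. Lemma~\ref{lem:auction} turns it into one in which everyone is content and the total price is at least $k\,a_{2k-1}$. We only need to check that everything is sold.

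Fewer than $k$ of the sets $O_i$ have more than $m/k$ units. So at least $k$ of the consumers $1,\dots,2k-1$ have $|O_i|\le\lfloor m/k\rfloor$, and each of them values every initial bundle at $a_{2k-1}$ or more. If a bundle were left unsold, they would all be winners by property (\ref{it:unsold}). But at most $k-1$ bundles would be sold, a contradiction.
\end{proof}

\subsection{A Matching Impossibility Result}
\label{sub:lower}

\begin{theorem}
\label{thm:lower}
For all $n$ and $m$ there is a multi-unit market, with one subadditive consumer and $n-1$ unit-demand consumers, in which $\opt\ge H_\mu$ and every \cbe{} has welfare $2$.
\end{theorem}

\begin{proof}
Let $v_i(S)=1/i$ for every $i$ and every $S\ne\emptyset$, except that $v_1(M)=2$. Then $v_1$ is subadditive, that is, $v_1(S\cup S')\le v_1(S)+v_1(S')$, and the other valuations are unit-demand. Giving a unit to each of the first $\mu$ consumers shows that $\opt\ge H_\mu$.

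Suppose an equilibrium has exactly $k\ge1$ winners other than consumer $1$. One of them has index at least $k+1$, and so pays at most $1/(k+1)$. Each of the $k$ values this winner's bundle as much as his own, so none of them pays more. Consumer $1$ can then complete his holding to $M$ for at most $k/(k+1)<1$, gaining at least $1$ in value. This is a contradiction, so consumer $1$ receives $M$ and the welfare is $2$.
\end{proof}

\section{Welfare Maximization in General Markets}
\label{sec:general}

We now allow arbitrary monotone valuations. Let $R$ be the largest revenue of a \cbe{}. The maximum exists, because each of the finitely many allocations has a compact set of equilibrium prices. Selling $M$ as one bundle shows that $R\ge\max_i v_i(M)$.

The key lemma converts the consumers' profits into revenue, and disposes of any leftover goods in doing so.

\begin{lemma}
\label{lem:profit}
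If in some stable outcome $k\ge1$ winners each have profit at least $\delta>0$, then $R\ge k\delta/6$.
\end{lemma}

We first derive the approximation guarantee from the lemma.

\begin{corollary}
\label{cor:general}
In every combinatorial market, $\opt\le6\tau(\tau+1)R$, where $\tau=\lfloor\log_2\mu\rfloor+1$.
\end{corollary}

\begin{proof}
We may assume $\opt>0$, so that $R>0$. We construct families $\cB_1,\cB_2,\dots$ of disjoint priced bundles. Every bundle $B$ has a \emph{backer}, a consumer $i$ with $v_i(B)\ge p_B$. In $\cB_t$ there are at most $\mu/2^{t-1}$ backers, each backing at most $t$ bundles. For $\cB_1$ take the non-empty parts of an optimal allocation, each backed by its recipient and priced at his value. The total price is $\opt$.

Given $\cB_t$, let $\delta=6R\cdot2^t/\mu$. Discard the bundles that cost less than $\delta$ and lower the other prices by $\delta$. The total price falls by at most $\delta|\cB_t|\le12tR$. Now apply Lemma~\ref{lem:auction}, starting with nothing sold, to the valuations that equal $v_i(S)-\delta$ for $S\ne\emptyset$. Let $\cB_{t+1}$ be the resulting priced family.

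Under the true valuations the resulting outcome is stable, and each winner has profit at least $\delta$. By Lemma~\ref{lem:profit} there are at most $6R/\delta=\mu/2^t$ winners. Let each sold bundle be backed by its holder, and let each unsold bundle $B$ keep its backer $i$. The lowered price of $B$ is at most $v_i(B)-\delta$, so $i$ is a winner by property (\ref{it:unsold}). Thus all backers are winners, and each backs at most $t+1$ bundles, as required.

Since $\mu/2^\tau<1$, the family $\cB_{\tau+1}$ has no backers and is empty. The total price has therefore fallen from $\opt$ to $0$, and $\opt\le\sum_{t=1}^{\tau}12tR=6\tau(\tau+1)R$.
\end{proof}

To prove the key lemma we use linear programming duality for bipartite matching, in the following form.

\begin{theorem}[\citealp{SS71}]
\label{thm:assignment}
Let $\sigma$ be a maximum-weight matching, among all partial matchings of rows to columns, in a real matrix $(w_{i\ell})$. There are numbers $z_\ell\ge0$ such that
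$w_{i\sigma(i)}-z_{\sigma(i)}\ge\max\{0,\;w_{i\ell}-z_\ell\}$ for every matched row $i$ and every column $\ell$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:profit}]
Let $K$ be the set of the $k$ winners, and let $\gamma=\delta/6$. Consumer $i\in K$ holds a bundle $S_i$ at price $p_i$, with profit $u_i\ge6\gamma$. A set of indices used as a subscript denotes a union of bundles or a sum of prices. It suffices to find a stable outcome that sells all of $M$ for at least $\gamma k$, since Lemma~\ref{lem:auction} turns it into a \cbe{} with no less revenue.

\emph{Placing the leftover goods.} Among all pairs $(A,j)$ with $j\in A\subseteq K$, choose one that maximizes
\[
\Phi(A,j)=v_j\bigl(M\setminus S_{A\setminus\{j\}}\bigr)-u_j+\gamma|A|.
\]
For $i\in A\setminus\{j\}$ put $B_i=S_i$ and $q_i=p_i$. Let $B_j$ consist of all remaining goods, and put $q_j=v_j(B_j)-u_j$. Since $B_j\supseteq S_j$, we have $q_j\ge p_j\ge0$. In the same way $\Phi(K,j)\ge\gamma k$, and so
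\begin{equation}
\label{eq:total}
q_j+\gamma|A|=\Phi(A,j)\ge\gamma k.
\end{equation}

For $i\in A$ and $T\subseteq A$, define the envy $e_i(T)=v_i(B_T)-q_T-u_i$. Then $e_i(\{i\})=0$, and
\begin{equation}
\label{eq:envy}
e_i(T)\le0\quad\text{if }j\notin T,\qquad\qquad e_i(T)\le\gamma|T|\quad\text{if }j\in T.
\end{equation}
The first bound is the stability of the given outcome. For the second, $j\in T$ implies $B_T=M\setminus S_{A\setminus T}$, so by monotonicity and the choice of $(A,j)$,
\[
v_i(B_T)-u_i+\gamma(|A|-|T|)\;\le\;\Phi\bigl((A\setminus T)\cup\{i\},\,i\bigr)\;\le\;q_j+\gamma|A|\;\le\;q_T+\gamma|A|.
\]

\emph{Removing the envy.} Let $w_{i\ell}=e_i(\{\ell\})+2\gamma$ for $i,\ell\in A$. The diagonal has weight $2\gamma|A|$. By \eqref{eq:envy}, the entries are at most $3\gamma$ in column $j$ and at most $2\gamma$ elsewhere, so a matching that is not perfect has weight at most $2\gamma|A|-\gamma$. A maximum-weight matching $\sigma$ is therefore perfect. Take $z$ from Theorem~\ref{thm:assignment}, price each $B_\ell$ at $q_\ell+z_\ell+4\gamma$, and give $B_{\sigma(i)}$ to consumer $i\in A$. This sells all of $M$, for at least $\gamma k$ by \eqref{eq:total}.

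The profit of $i$ from a single bundle $B_\ell$ is now $(u_i-6\gamma)+(w_{i\ell}-z_\ell)$. So his own bundle is the best single bundle, and it gives him at least $u_i-6\gamma\ge0$. By \eqref{eq:envy}, a set of $s\ge2$ bundles gives him at most $u_i+\gamma s-4\gamma s\le u_i-6\gamma$. Hence the outcome is stable.
\end{proof}

\section{Revenue Guarantees for Gross Substitutes Valuations}
\label{sec:revenue}

Every market with monotone gross substitutes valuations has a competitive equilibrium \citep{KC82}, and weighted matroid rank functions are gross substitutes \citep[see, e.g.,][]{PL17}. The next theorem therefore covers both settings of Theorem 7.1 of \citet{DFTW}, whose proof also starts from these two facts.

\begin{theorem}
\label{thm:revenue}
If a market has a competitive equilibrium, then it has a \cbe{} with revenue at least $\opt/(1+6H_\mu)$.
\end{theorem}

\begin{proof}
A competitive equilibrium has welfare $\opt$, as one sees by comparing each consumer's profit with his profit from his part of an optimal allocation, and summing. Viewed as an outcome it is stable, and has at most $\mu$ winners and revenue at most $R$. By Lemma~\ref{lem:profit}, the $k$th largest profit of a winner is at most $6R/k$. Welfare is revenue plus profits, so $\opt\le R+6H_\mu R$.
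\end{proof}

The logarithm is necessary, by an example of \citet{FGL} that Dobzinski et al.\ also use. Let $v_i(S)=1/i$ for every $i$ and every $S\ne\emptyset$, so that $\opt=H_\mu$. As in the proof of Theorem~\ref{thm:lower}, in an equilibrium with $k$ winners each pays at most $1/k$, and so $R\le1$.

\begin{thebibliography}{9}

\bibitem[Bertsekas(1988)]{Ber88}
D.~P. Bertsekas.
\newblock The auction algorithm: A distributed relaxation method for the assignment problem.
\newblock \emph{Annals of Operations Research}, 14:105--123, 1988.

\bibitem[Demange et~al.(1986)]{DGS86}
G.~Demange, D.~Gale, and M.~Sotomayor.
\newblock Multi-item auctions.
\newblock \emph{Journal of Political Economy}, 94(4):863--872, 1986.

\bibitem[Dobzinski et~al.(2014)]{DFTW}
S.~Dobzinski, M.~Feldman, I.~Talgam-Cohen, and O.~Weinstein.
\newblock Welfare and revenue guarantees for competitive bundling equilibrium.
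\newblock arXiv:1406.0576, 2014. Conference version in \emph{WINE}, 2015. Statement numbers refer to the arXiv version.

\bibitem[Feldman et~al.(2013)]{FGL}
M.~Feldman, N.~Gravin, and B.~Lucier.
\newblock Combinatorial Walrasian equilibrium.
\newblock In \emph{STOC}, 2013. arXiv:1304.2244.

\bibitem[Feldman and Lucier(2014)]{FL}
M.~Feldman and B.~Lucier.
\newblock Clearing markets via bundles.
\newblock arXiv:1401.2702, 2014.

\bibitem[Guruswami et~al.(2005)]{GHK05}
V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry.
\newblock On profit-maximizing envy-free pricing.
\newblock In \emph{SODA}, 2005.

\bibitem[Kelso and Crawford(1982)]{KC82}
A.~S. Kelso and V.~P. Crawford.
\newblock Job matching, coalition formation, and gross substitutes.
\newblock \emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem[Paes~Leme(2017)]{PL17}
R.~Paes~Leme.
\newblock Gross substitutability: An algorithmic survey.
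\newblock \emph{Games and Economic Behavior}, 106:294--316, 2017.

\bibitem[Shapley and Shubik(1971)]{SS71}
L.~S. Shapley and M.~Shubik.
\newblock The assignment game I: The core.
\newblock \emph{International Journal of Game Theory}, 1:111--130, 1971.

\end{thebibliography}

\end{document}
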